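# Strong solutions of nonlinear stochastic Schrödinger equations: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the diffusive nonlinear stochastic Schrödinger equation for an arbitrary semigroup generator $G$ and coupling operators $L_k$ that satisfy the usual balance identity. Let $\mathcal N$ be the number of quantum jumps that the same system makes in $[0,T]$ under photon counting. We prove strong existence and pathwise uniqueness whenever $E\min(\mathcal N,N)=o(\log N)$. No reference operator, no condition on $L_k^*$ and no finite-energy assumption is needed. With $O(\log N)$ in place of $o(\log N)$, both conclusions fail for a system of independent damped oscillators.

## 1. Introduction

Let $\mathfrak h$ be a separable complex Hilbert space. Throughout, $\langle\cdot,\cdot\rangle$ denotes the **real part** of its inner product. Fix $T<\infty$ and independent real Brownian motions $B=(B^k)_{k\ge1}$. We study

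$$dX=\big(G+m\cdot L-\tfrac12|m|^2\big)X\,dt+\sum_k(L_k-m_k)X\,dB^k,\qquad m_k=\langle X,L_kX\rangle,\quad\|X\|=1. \tag{1}$$

Here $m\cdot L=\sum_k m_kL_k$ and $|\cdot|$ is the $\ell^2$ norm. Writing $\|Ly\|^2=\sum_k\|L_ky\|^2$, the operators satisfy

$$2\langle y,Gy\rangle+\|Ly\|^2=0. \tag{2}$$

### 1.1. Known results

Gatarek and Gisin [GG] proved pathwise uniqueness in two examples with one self-adjoint coupling operator.

Mora and Rebolledo [MR, Theorem 1] proved weak existence and uniqueness in law in a general setting. They assume a Lyapunov inequality for a reference operator $C$ and take initial data in $D(C)$. Fagnola and Mora [FM, Theorem 2.7] removed their Galerkin hypotheses and allowed time-dependent coefficients.

Kolokoltsov proved strong well-posedness for bounded couplings (see [K2]). In [K1] he treated finitely many unbounded couplings and data in $D(C)$, with $C$ of discrete spectrum.

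The strongest result I know is due to Hérouard [He, Theorem 2.6]. It gives strong existence and pathwise uniqueness for data in the energy space $V=D(C^{1/2})$. It assumes a Lyapunov inequality for $C$, boundedness of $G:V\to V^*$, and

$$\sum_k\|L_k^*y\|^2\le K\|y\|_V^2\qquad(y\in V). \tag{3}$$

Condition (3) is not assumed in [MR] or [FM]. It excludes non-closable couplings, and also infinitely many damped modes with non-summable rates.

### 1.2. Setting

Our only assumption on the operators is the standard one of Davies [D].

**(S)** $G$ generates a $C_0$-semigroup $(S_t)$, the $L_k$ are linear maps $D(G)\to\mathfrak h$, and (2) holds on $D(G)$.

**The jump number.** By (2), for $x\in D(G)$,

$$\|S_tx\|^2+\int_0^t\|LS_sx\|^2ds=\|x\|^2. \tag{4}$$

Hence $x\mapsto(L_kS_sx)_{s,k}$ extends to a contraction $\mathfrak h\to L^2(\mathbb R_+\times\mathbb N;\mathfrak h)$, and (4) persists. Iterating this contraction defines, for every $x\in\mathfrak h$, the square-integrable kernels $K_0^tx=S_tx$ and

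$$K_n^tx\,(s_1,k_1,\dots,s_n,k_n)=S_{t-s_n}L_{k_n}S_{s_n-s_{n-1}}\cdots L_{k_1}S_{s_1}x,\qquad 0<s_1<\dots<s_n<t.$$

Repeated use of (4) gives $\sum_n\|K_n^tx\|_{L^2}^2\le\|x\|^2$.

For a unit vector $x$, let $\mathcal N$ equal $n$ with probability $\|K_n^Tx\|_{L^2}^2$, and $\infty$ with the remaining probability. This is the usual law of the number of quantum jumps in $[0,T]$.

**Solutions.** Call an $\ell^2$-valued process *admissible* if it is progressive and a.s. square integrable on $[0,T]$. Let $c_{00}$ denote the finitely supported real sequences. For $h\in c_{00}$ put $G_h=G+h\cdot L$, with domain $D(G)$. For rough states $LX$ need not exist, so we read (1) weakly.

**Definition.** A *solution* from $x$ consists of a continuous adapted process $X$, with $X_0=x$ and $\|X_t\|=1$, and an admissible process $m$, with the following property. For every $h\in c_{00}$ and $z\in D(G_h^*)$ there is an admissible $\lambda$ such that

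$$d\langle z,X\rangle=\big[\langle G_h^*z,X\rangle+(m-h)\cdot\lambda-\tfrac12|m|^2\langle z,X\rangle\big]dt+\big(\lambda-m\langle z,X\rangle\big)\cdot dB. \tag{5}$$

The solution is *strong* if it is adapted to the augmented filtration of $B$.

Every classical solution of (1) satisfies (5), with $\lambda_k=\langle z,L_kX\rangle$. Conversely, suppose $z\in D(G^*)\cap D(L_k^*)$. Comparing (5) for $h=0$ and for the $k$-th unit vector gives $\lambda_k=\langle L_k^*z,X\rangle$. So (5) reduces to the usual weak form whenever that form makes sense.

### 1.3. New results

**Theorem A.** *Assume (S), and let $x\in\mathfrak h$ be a unit vector.*

1. *If $\mathcal N<\infty$ a.s., a solution from $x$ exists on some probability space, and the law of $(X,m,B)$ is unique.*
2. *Suppose that*
$$\liminf_{N\to\infty}\frac{E\min(\mathcal N,N)}{\log N}=0. \tag{J}$$
*Then on every filtered probability space carrying $B$ there is exactly one solution from $x$, and it is strong.*

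By dominated convergence, (J) holds if $E[\mathcal N/\log(e+\mathcal N)]<\infty$. In particular it holds if $E\mathcal N<\infty$.

For example, take $\mathfrak h=L^2(\mathbb R_+)$, $Gy=y'$ on $H^1(\mathbb R_+)$, and the non-closable operator $Ly=y(0)\phi$ with $\|\phi\|=1$. The jumps form a delayed renewal process with inter-arrival density $|\phi|^2$. So $E\mathcal N<\infty$, and Theorem A applies to every initial state.

For the next theorem, let $\nu$ be the standard Gaussian measure on $\mathbb R^{\mathbb N}$. On the Fock space $\mathfrak h=L^2(\nu)$, let $\partial_k=\partial/\partial q_k$ be the annihilation operators and $\hat N=\sum_k\partial_k^*\partial_k$ the number operator. Independent oscillators with damping rates $\gamma_k>0$ are described by

$$L_k=\sqrt{\gamma_k}\,\partial_k,\qquad G=-\tfrac12\sum_k\gamma_k\partial_k^*\partial_k . \tag{6}$$

**Theorem B (sharpness).** *For the system (6) the following hold.*

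1. *For every unit vector $x$ and every $T$, we have $\mathcal N<\infty$ a.s. and $E\min(\mathcal N,N)\le\langle x,\min(\hat N,N)x\rangle$.*
2. *There are rates $\gamma_k$ and a unit vector $x$ with $\langle x,\min(\hat N,N)x\rangle=O(\log N)$ such that, for every $T>0$, no strong solution exists and pathwise uniqueness fails.*

In this example $E[\mathcal N/\log^{1+\varepsilon}(e+\mathcal N)]<\infty$ for every $\varepsilon>0$, as one sees by summing over the blocks $2^{2^j}<\mathcal N\le2^{2^{j+1}}$. So the power of the logarithm in the moment condition is also optimal. Sharpness refers to the class (S); I do not claim that (J) is necessary for each individual system.

The next theorem covers the settings of the earlier papers. Let $V\subset\mathfrak h\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $G_0:V\to V^*$ and $L:V\to\ell^2(\mathfrak h)$ be bounded and satisfy (2) on $V$. A *variational solution* is a continuous adapted process of unit norm, with paths in $L^2(0,T;V)$, that satisfies (1) in $V^*$ with $G_0$ in place of $G$.

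**Theorem C.**

1. *Let $X,X'$ be variational solutions driven by the same $B$, with possibly random initial data. The operators may depend measurably on time, with uniformly bounded norms. For $R>0$ and $0<\varepsilon\le\frac12$,*
$$\mathbb P\Big(\sup_{t\le T}\|X_t-X_t'\|^2>2\varepsilon\Big)\le\mathbb P\Big(\int_0^T\|LX_t\|^2dt>R\Big)+\frac{2e^{8R}}{\varepsilon}E\|X_0-X_0'\|^2 .$$
*In particular, pathwise uniqueness follows from (2) alone.*

2. *Let the operators be time independent. Suppose that for each $x\in V$ the linear equation $d\psi=G_0\psi\,dt+L\psi\cdot dW$, $\psi_0=x$, has a solution on Wiener space with $E\int_0^T\|\psi_t\|_V^2dt<\infty$. Then the closure of the part of $G_0$ in $\mathfrak h$ satisfies (S), and variational solutions satisfy (5). For every unit vector $x\in V$,*
$$E\mathcal N=E\int_0^T\|L\psi_t\|^2dt<\infty .$$

By the Yamada–Watanabe theorem [Ku], weak existence and pathwise uniqueness imply strong existence. So part 1, with $V=D(C)$, shows that **the solutions of [MR, Theorem 1] and [FM, Theorem 2.7] are strong and pathwise unique, with no added hypothesis.**

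The assumption of part 2 holds by [MR, Theorem 2] in the setting of that paper, and by [He, Theorem 2.3] in Hérouard's setting, without (3). Both settings therefore lie within the case $E\mathcal N<\infty$ of Theorem A.

The proofs rest on an estimate for the fourth power of the overlap of two solutions, in which only one of the two needs finite energy. This lets us compare a rough solution with smooth ones on Wiener space. We then balance an exponential Gronwall factor against the rate of approximation, in the spirit of Yudovich's uniqueness argument for the Euler equations.

## 2. A one-sided comparison lemma

**Lemma 1.** *Let $c$ be a continuous adapted process with $|c|\le1$. Let $p,\delta,\sigma$ be admissible, and let $a\ge0$ be progressive and a.s. integrable. Suppose*

$$dc=\big(2p\cdot\delta-\sigma\cdot\delta+\tfrac12c|\delta|^2\big)dt+\sigma\cdot dB,\qquad|p|^2\le(1-c^2)a\quad\text{a.e.} \tag{7}$$

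*Then for $R>0$ and $0<\varepsilon\le\frac12$,*

$$\mathbb P\Big(\sup_{t\le T}(1-c_t)>\varepsilon\ \text{ or }\int_0^T|\delta|^2dt>6\varepsilon\Big)\le\mathbb P\Big(\int_0^Ta\,dt>R\Big)+\frac{4e^{8R}}\varepsilon E(1-c_0).$$

*Proof.* Put $D=c\delta$. By Itô's formula, the drift of $c^4$ is $4c^2$ times

$$2p\cdot D-\sigma\cdot D+\tfrac12|D|^2+\tfrac32|\sigma|^2=\tfrac32\big|\sigma-\tfrac13D\big|^2+\tfrac14|D+4p|^2+\tfrac1{12}|D|^2-4|p|^2 .$$

Since $2c^2(1-c^2)\le1-c^4$, this drift is at least $\frac13c^4|\delta|^2-8(1-c^4)a$. Let $A_t=\int_0^ta\,ds$. Then

$$Z_t=e^{-8A_t}(1-c_t^4)+\tfrac13\int_0^te^{-8A_s}c_s^4|\delta_s|^2ds$$

is a nonnegative local supermartingale, hence a supermartingale.

Let $E_0=\{c_0>0,\ \sup_tZ_t\le\varepsilon e^{-8R}\}$. We have
$$\mathbb P(E_0^c\mid\mathcal F_0)\le4(1-c_0)e^{8R}/\varepsilon .$$
This is trivial when $c_0\le0$. When $c_0>0$ it follows from the maximal inequality and $1-c_0^4\le4(1-c_0)$.

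On $E_0\cap\{A_T\le R\}$ we have $1-c_t^4\le\varepsilon$ for all $t$. Thus $c$ never vanishes, so it stays positive and $1-c_t\le\varepsilon$. Also $c_t^4\ge\frac12$, so the bound on $Z_T$ gives $\int_0^T|\delta|^2dt\le6\varepsilon$. ∎

**Proof of Theorem C(1).** We use the variational Itô formula [GS]. It gives the usual expression for $d\|Y\|^2$ when $Y$ has paths in $L^2(0,T;V)\cap C([0,T];\mathfrak h)$, drift in $L^2(0,T;V^*)+L^1(0,T;\mathfrak h)$, and diffusion coefficient in $L^2(0,T;\ell^2(\mathfrak h))$. By polarization it applies to $c=\langle X,X'\rangle$.

Put $\delta=m-m'$, $\alpha_k=\langle L_kX,X'\rangle$ and $\beta_k=\langle X,L_kX'\rangle$. The polarized form of (2) cancels the terms containing $G_0$, leaving

$$dc=\big(\delta\cdot(\alpha-\beta)-\tfrac12c|\delta|^2\big)dt+\sigma\cdot dB,\qquad\sigma=\alpha+\beta-(m+m')c.$$

Let $p=\alpha-cm$. Then $\alpha-\beta=2p-\sigma+c\delta$, so $dc$ has the form (7).

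Moreover $p_k=\langle L_kX,X'-cX\rangle$ and $\|X'-cX\|^2=1-c^2$. So Lemma 1 applies with $a=\|LX\|^2$. Since $\|X-X'\|^2=2(1-c)$, the estimate follows. If $X_0=X_0'$, letting $R\to\infty$ gives $X=X'$. ∎

## 3. An innovations theorem on Wiener space

Let $W=(W^k)$ be the coordinate process on Wiener space over $[0,T]$, with law $P$ and augmented filtration $(\mathcal F_t)$. Let $\mathcal S$ be the set of step functions $[0,T]\to c_{00}$. For $h\in\mathcal S$ and any continuous path $w$, put

$$\mathcal E_t(h)(w)=\exp\Big(\int_0^th\cdot dw-\tfrac12\int_0^t|h|^2ds\Big).$$

When the path is omitted it is $W$. The variables $\mathcal E_t(h)$ are total in $L^2(\mathcal F_t)$.

Let $\mathfrak k$ be a real separable Hilbert space, and let $F\in L^2(P;\mathfrak k)$ have norm one. Write $F^{(n)}$ for its component in the $n$-th Wiener chaos. Set

$$\mu=\|F\|^2P,\qquad M_t=E_P[\|F\|^2\mid\mathcal F_t].$$

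We have $\inf_tM_t>0$ $\mu$-a.s. By martingale representation there is a predictable $u$, admissible under $\mu$, with $dM=Mu\cdot dW$ $\mu$-a.s. By Girsanov's theorem the *innovation* $B=W-\int_0^\cdot u\,ds$ is a $\mu$-Brownian motion, and

$$d\log M=u\cdot dB+\tfrac12|u|^2dt. \tag{8}$$

Whether $B$ determines $W$ is the classical innovations problem. See [AM] for independent signal and noise, [Ü] for an entropy criterion, and [Le] for a class of smooth densities.

**Theorem D.** *Let $\kappa(N)=\sum_n\min(n,N)E_P\|F^{(n)}\|^2$. If $\liminf_N\kappa(N)/\log N=0$, then $W$ is adapted to the $\mu$-augmented filtration of $B$.*

*Proof.* By enlarging $\mathfrak k$ we may assume it is infinite dimensional. Put $\mathcal D(\Phi)=\sum_nnE_P\|\Phi^{(n)}\|^2$.

**Step 1: approximation.** Finite sums of terms $v\,\mathcal E_T(h)$, with $v\in\mathfrak k$ and $h\in\mathcal S$, are dense in $\{\mathcal D<\infty\}$ for the Hilbert norm $(\|\cdot\|_{L^2}^2+\mathcal D)^{1/2}$. Indeed, suppose $\Psi$ is orthogonal to all of them. Replace $h$ by $sh$ and expand in powers of $s$. This shows that each $\Psi^{(n)}$ is orthogonal in $L^2$ to every $v\,\mathcal E_T(h)$, so $\Psi=0$.

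Take $N\ge2$ with $\kappa(N)\le N/2$. Let $F_N$ be $\sum_{n\le N}F^{(n)}$ normalized in $L^2$. Since $\sum_{n>N}E_P\|F^{(n)}\|^2\le\kappa(N)/N$, we have
$$\mathcal D(F_N)\le2\kappa(N),\qquad\|F-F_N\|_{L^2}^2\le2\kappa(N)/N .$$
Hence there is a finite sum $\Phi=\sum_jv_j\mathcal E_T(h_j)$ with

$$\|\Phi\|_{L^2}=1,\qquad\mathcal D(\Phi)<2\kappa(N)+1,\qquad\|F-\Phi\|_{L^2}^2<\frac{2\kappa(N)+1}N. \tag{9}$$

After a small perturbation, we may assume the $v_j$ are linearly independent.

**Step 2: a strong solution associated with $\Phi$.** Let $\mathfrak k_t$ be the space of square-integrable $\mathfrak k$-valued functions of the increments of $W$ after time $t$. Put $\zeta_j(t)=v_j\mathcal E_T(h_j1_{(t,T]})\in\mathfrak k_t$. These vectors are linearly independent, because their expectations are. Their Gram matrix $\langle v_i,v_j\rangle\exp\int_t^Th_i\cdot h_j\,ds$ is continuous in $t$, hence uniformly positive definite.

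For a path $w$, define elements of $\mathfrak k_t$ by

$$\Phi_t(w)=\sum_j\mathcal E_t(h_j)(w)\,\zeta_j(t),\qquad\Phi_t^k(w)=\sum_jh_{j,k}(t)\,\mathcal E_t(h_j)(w)\,\zeta_j(t).$$

Define also

$$\tilde M_t=\|\Phi_t\|^2,\qquad b_k(t)=\frac{2\langle\Phi_t,\Phi_t^k\rangle}{\tilde M_t},\qquad a_t=\frac{\sum_k\|\Phi_t^k\|^2}{\tilde M_t}.$$

With $H_{ij}=\int_0^Th_i\cdot h_j\,ds$ we have $\tilde M_t=\sum_{i,j}\langle v_i,v_j\rangle e^{H_{ij}}\mathcal E_t(h_i+h_j)$. So $\tilde M_0=1$ and $d\tilde M=\tilde M\,b\cdot dW$.

Only finitely many $b_k$ are nonzero. Put $y_j=\log\mathcal E_t(h_j)(w)$. Each $b_k$ is a ratio of two quadratic forms in $(e^{y_j})_j$, with bounded coefficients and a uniformly positive definite denominator. So $b$ is bounded and Lipschitz in $y$, uniformly in $t$.

From now on we work under $\mu$. The equation $Y=B+\int_0^\cdot b(s,Y)\,ds$ reduces to a finite-dimensional Lipschitz equation for the $y_j$. It therefore has a solution $Y$ adapted to $B$. By Girsanov's theorem $Y$ has law $\tilde M_TP$, so

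$$E_\mu\int_0^Ta_t(Y)\,dt=\int_0^T\sum_kE_P\|\Phi_t^k\|^2dt=\sum_{i,j}\langle v_i,v_j\rangle H_{ij}e^{H_{ij}}=\mathcal D(\Phi). \tag{10}$$

In the rest of the proof $\Phi_t,\Phi_t^k,\tilde M,b,a$ are evaluated at $Y$, while $M,u$ are evaluated at $W$. Put $\delta=(b-u)/2$, so that $Y-W=2\int_0^\cdot\delta\,ds$.

**Step 3: the overlap.** Let $M_t^j=E_P[\langle v_j,F\rangle\mathcal E_T(h_j)\mid\mathcal F_t]$, and write $dM^j=\beta^j\cdot dW$ with $\beta^j$ admissible. Define

$$\rho_t^j=\frac{\mathcal E_t(h_j)(Y)}{\mathcal E_t(h_j)(W)}=\exp\Big(2\int_0^th_j\cdot\delta\,ds\Big),\qquad\Xi=(M\tilde M)^{-1/2},$$

$$c=\Xi\sum_j\rho^jM^j,\qquad\alpha=\Xi\sum_jh_j\rho^jM^j,\qquad r=\Xi\sum_j\rho^j\beta^j.$$

Note that $\frac12(u+b)=u+\delta=b-\delta$. From (8) and its analogue for $\tilde M$,

$$\frac{d\Xi}\Xi=-(u+\delta)\cdot dB-\tfrac12|\delta|^2dt .$$

Also
$$\Xi\;d\Big(\sum_j\rho^jM^j\Big)=(2\alpha\cdot\delta+r\cdot u)\,dt+r\cdot dB .$$
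The product rule gives

$$dc=\big(2\alpha\cdot\delta-r\cdot\delta-\tfrac12c|\delta|^2\big)dt+\sigma\cdot dB,\qquad\sigma=r-c(b-\delta).$$

Substituting $r=\sigma+c(b-\delta)$ yields the equation in (7), with $p=\alpha-\frac12cb$.

We now check the inequalities required by Lemma 1. Fix $t$, and identify $L^2(P;\mathfrak k)$ with $L^2(\mathcal F_t;\mathfrak k_t)$. Then $F$ becomes a $\mathfrak k_t$-valued variable $\hat F_t$ satisfying, almost surely,
$$\|\hat F_t\|^2=M_t,\qquad M_t^j=\mathcal E_t(h_j)(W)\,\langle\zeta_j(t),\hat F_t\rangle .$$
Put $\xi=\Phi_t/\sqrt{\tilde M_t}$, $\xi_k=\Phi_t^k/\sqrt{\tilde M_t}$ and $\xi'=\hat F_t/\sqrt{M_t}$. Then $\xi$ and $\xi'$ are unit vectors, and

$$c_t=\langle\xi,\xi'\rangle,\qquad p_k(t)=\langle\xi_k,\xi'-c_t\xi\rangle,\qquad a_t=\sum_k\|\xi_k\|^2 .$$

So $|c_t|\le1$ and $|p_t|^2\le(1-c_t^2)a_t$ hold $\mu$-a.s. for each $t$. By continuity of $c$ and Fubini's theorem, Lemma 1 applies.

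**Step 4: conclusion.** We have $1-c_0=\frac12\|F-\Phi\|_{L^2}^2$. Apply Lemma 1 with $R=\frac1{16}\log N$. By (9), (10) and Markov's inequality,

$$\mu\Big(\int_0^T|\delta|^2dt>6\varepsilon\Big)\le\big(2\kappa(N)+1\big)\Big(\frac{16}{\log N}+\frac2{\varepsilon\sqrt N}\Big).$$

Along a sequence with $\kappa(N)/\log N\to0$, the right side tends to $0$ for every $\varepsilon\in(0,\frac12]$. So the $B$-adapted processes $Y$ converge to $W$ uniformly in probability. ∎

## 4. The linear equation

Assume (S). Define a contraction $\Gamma_t:\mathfrak h\to L^2(\mathcal F_t;\mathfrak h)$ by the chaos series

$$\Gamma_tx=\sum_{n\ge0}\ \sum_{k_1,\dots,k_n}\int_{0<s_1<\dots<s_n<t}K_n^tx\;dW^{k_1}_{s_1}\cdots dW^{k_n}_{s_n},$$

and put $\varphi_t=\Gamma_tx$. This solves the linear stochastic Schrödinger equation in a weak sense; compare Holevo [Ho]. By construction, for a unit vector $x$,

$$E_P\|\varphi_T^{(n)}\|^2=\operatorname{Prob}(\mathcal N=n). \tag{11}$$

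For $h\in\mathcal S$ we have $E_P[\mathcal E_t(h)\Gamma_tx]=U^h(t,0)x$, where

$$U^h(t,s)x=\sum_{n\ge0}\ \sum_{k_1,\dots,k_n}\int h_{k_1}(s+s_1)\cdots h_{k_n}(s+s_n)\,K_n^{t-s}x\;ds_1\cdots ds_n .$$

The $n$-th term has norm at most $\|h\|_{L^2(s,t)}^n\|x\|/\sqrt{n!}$. Splitting the simplex at $s$ gives $U^h(t,s)U^h(s,r)=U^h(t,r)$.

For constant $h$, the family $S_t^h=U^h(t,0)$ is therefore a $C_0$-semigroup. Its generator is $G_h$, by the following standard perturbation argument. For $x\in D(G)$,
$$S_t^hx=S_tx+\int_0^tS_{t-s}^h\,(h\cdot L)S_sx\,ds,$$
so the generator extends $G_h$. By (2), $\|L(\omega-G)^{-1}\|\le2/\sqrt\omega$ for $\omega>0$. Hence $\omega-G_h$ is onto for large $\omega$, and the extension cannot be proper.

We also need uniqueness of weak solutions of the deterministic equation.

**(U)** *Let $v:[s,t]\to\mathfrak h$ be bounded and measurable. Suppose that $\langle z,v(r)-v(s)\rangle=\int_s^r\langle G_h^*z,v\rangle$ for all $r$ and all $z\in D(G_h^*)$. Then $v(t)=S_{t-s}^hv(s)$.*

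Indeed, for large $\omega$ the function $(\omega-G_h)^{-2}v$ is a classical solution of $y'=G_hy$, and classical solutions are unique.

**Lemma 2.** *Suppose $\|x\|=1$ and $\mathcal N<\infty$ a.s. Then $\varphi$ has a continuous version, and $\|\varphi_t\|^2=E_P[\|\varphi_T\|^2\mid\mathcal F_t]$. For each $h\in c_{00}$ and $z\in D(G_h^*)$ there is an admissible $\ell$ with*

$$d\langle z,\varphi\rangle=\big(\langle G_h^*z,\varphi\rangle-h\cdot\ell\big)dt+\ell\cdot dW. \tag{12}$$

*Proof.* Let $\Gamma_{s,t}:L^2(\mathcal F_s;\mathfrak h)\to L^2(\mathcal F_t;\mathfrak h)$ be the identity of $L^2(\mathcal F_s)$ tensored with the copy of $\Gamma_{t-s}$ built from the increments after $s$. It is a contraction that commutes with multiplication by bounded $\mathcal F_s$-measurable variables. Testing against the $\mathcal E_t(h)$ shows that $\Gamma_{s,t}\varphi_s=\varphi_t$.

It follows that $E_P[\|\varphi_T\|^2\mid\mathcal F_t]\le\|\varphi_t\|^2$. By (11) the left side has mean $1$, while the right side has mean at most $1$. So they are equal. In particular the contraction $\Gamma_{t,T}$ preserves the norm of $\varphi_t$, which forces $\varphi_t=\Gamma_{t,T}^*\varphi_T$.

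For $z\in\mathfrak h$ and $h\in\mathcal S$,
$$\Gamma_{t,T}^*\big(z\,\mathcal E_T(h)\big)=\mathcal E_t(h)\,U^h(T,t)^*z .$$
This is continuous in $t$, since the adjoint of a $C_0$-semigroup on a Hilbert space is again $C_0$. For any finite sum $\Phi$ of such terms, $\|\Gamma_{t,T}^*\Phi\|^2\le E_P[\|\Phi\|^2\mid\mathcal F_t]$. Doob's inequality gives
$$P\Big(\sup_t\|\Gamma_{t,T}^*\Phi\|>\varepsilon\Big)\le\varepsilon^{-2}E_P\|\Phi\|^2 .$$
Approximating $\varphi_T$ by such sums produces a continuous version of $\varphi$.

Finally, for constant $h$ we have $E_P[\mathcal E_t(h)\varphi_t\mid\mathcal F_s]=\mathcal E_s(h)S_{t-s}^h\varphi_s$. Hence
$$\mathcal E_t(h)\langle z,\varphi_t\rangle-\int_0^t\mathcal E_s(h)\langle G_h^*z,\varphi_s\rangle\,ds$$
is a martingale. Define $\ell$ by writing its differential as $\mathcal E(h)\big(\ell+h\langle z,\varphi\rangle\big)\cdot dW$. The product rule with $\mathcal E(h)^{-1}$ gives (12). ∎

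## 5. Proof of Theorem A

Condition (J) implies $\mathcal N<\infty$ a.s., so we assume the latter throughout. Use the notation of Section 3 with $F=\varphi_T$. By Lemma 2, $M=\|\varphi\|^2$.

**Weak existence.** As in [MR], we normalize the linear solution. Under $\mu$, put $X=\varphi/\sqrt M$, $m=u/2$ and $\lambda=\ell/\sqrt M$. Then $dW=dB+2m\,dt$, and by (8),
$$dM^{-1/2}=-M^{-1/2}\big(m\cdot dB+\tfrac12|m|^2dt\big).$$
The product rule turns (12) into (5).

**Identification of an arbitrary solution.** Let $(X,m)$ be a solution from $x$ on any space $(\Omega,\mathbb P)$. Put

$$Y=B+2\int_0^\cdot m\,ds,\qquad\eta_t=\exp\Big(\int_0^tm\cdot dB+\int_0^t|m|^2ds\Big).$$

The process $\eta^{-2}$ is the stochastic exponential of $-2\int m\cdot dB$. Stop it when $\int|m|^2$ reaches $n$, apply Girsanov's theorem, and let $n\to\infty$. This gives $E[\eta_t^{-2}g(Y)]\le E_Pg$ for every Borel function $g\ge0$ of the path up to time $t$. Therefore
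$$J_t\Phi=\eta_t^{-1}\Phi(Y)$$
defines a contraction from $L^2(\mathcal F_t,P;\mathfrak h)$ to $L^2(\mathbb P;\mathfrak h)$.

For $h\in\mathcal S$, let $\Theta_t=\eta_t^{-1}\mathcal E_t(h)(Y)$. Then

$$d\Theta=\Theta\big[(h-m)\cdot dB+(h\cdot m-\tfrac12|m|^2)\,dt\big].$$

Moreover $\Theta_t^2\exp(-\int_0^t|h|^2)$ is the stochastic exponential of $2\int(h-m)\cdot dB$. So $E\Theta_\tau^2\le\exp\|h\|_{L^2}^2$ for all stopping times $\tau\le T$.

Consider an interval on which $h$ is constant, and let $z\in D(G_h^*)$. By (5), the drift of $\Theta\langle z,X\rangle$ is $\Theta$ times

$$\langle G_h^*z,X\rangle+(m-h)\cdot\lambda+(h\cdot m-|m|^2)\langle z,X\rangle+(h-m)\cdot\big(\lambda-m\langle z,X\rangle\big)=\langle G_h^*z,X\rangle .$$

The local martingale part is a true martingale, by the bound on $\Theta$ and $\|X\|=1$. Apply (U) to $v(t)=E[\Theta_tX_t]$ on each such interval. We obtain
$$E[\Theta_tX_t]=U^h(t,0)x=E_P[\mathcal E_t(h)\varphi_t].$$
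By totality of the exponentials,

$$E\langle X_t,J_t\Phi\rangle=E_P\langle\varphi_t,\Phi\rangle\qquad\text{for all }\Phi\in L^2(\mathcal F_t,P;\mathfrak h). \tag{13}$$

Taking $\Phi=\varphi_t$ gives $E\langle X_t,J_t\varphi_t\rangle=1$. Both factors have $L^2$ norm at most $1$, so they are equal. That is,
$$\eta_tX_t=\varphi_t(Y).$$
Now take $t=T$ and $\Phi=g\varphi_T$ in (13), with $g$ real and bounded. This gives $Eg(Y)=E_\mu g$, so $Y$ has law $\mu$.

We also have $\eta^2=M(Y)$. Quadratic covariations are limits in probability of functions of the paths, so the covariation of $M(Y)$ with $Y^k$ is $\int M(Y)u_k(Y)\,dt$. The covariation of $\eta^2$ with $Y^k$ is $\int2\eta^2m_k\,dt$. Hence

$$m=\tfrac12u(Y),\qquad X=\frac{\varphi(Y)}{\|\varphi(Y)\|},\qquad B=Y-\int_0^\cdot u(Y)\,ds,\qquad Y\sim\mu. \tag{14}$$

This proves part 1.

**Part 2.** By (11), condition (J) is the hypothesis of Theorem D. So under $\mu$, the processes $W$ and $B$ generate the same augmented filtration. The processes $X,m,\lambda$ constructed above are therefore progressive functionals of $B$. Evaluating these functionals at any other sequence of Brownian motions gives a strong solution.

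There is a Borel map $\Psi$ with $W=\Psi(B)$ $\mu$-a.s. By (14), every solution on every probability space satisfies $Y=\Psi(B)$. By (14) again, $(X,m)$ is a fixed function of $B$. This is pathwise uniqueness. ∎

## 6. Proof of Theorem C(2)

**The generator.** Let $D=\{y\in V:G_0y\in\mathfrak h\}$. By (2), $G_0|_D$ is dissipative.

For $x\in V$, the variational Itô formula gives $E\|\psi_t\|^2=\|x\|^2$. So $v(t)=E\psi_t$ lies in $L^2(0,T;V)$, satisfies $\|v(t)\|\le\|x\|$, and solves $v'=G_0v$ in $V^*$. The vectors $t^{-1}\int_0^tv$ lie in $D$ and converge weakly to $x$ as $t\to0$. Hence $D$ is dense.

The vector $y=\int_0^Te^{-t}v(t)\,dt$ lies in $D$ and satisfies $(1-G_0)y=x-e^{-T}v(T)$. If $w\perp(1-G_0)D$, then $|\langle w,x\rangle|\le e^{-T}\|w\|\|x\|$ for all $x\in V$, so $w=0$.

By the Lumer–Phillips theorem, the closure $G$ of $G_0|_D$ generates a contraction semigroup. Since $\|Ly\|^2\le2\|y\|\|Gy\|$ on $D$, both $L|_D$ and (2) extend to $D(G)$. Thus (S) holds.

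**The weak form.** Let $Y\in L^1(s,t;V)$, and suppose $\int_s^tG_0Y\,dr\in\mathfrak h$. Then $\int_s^tY\,dr\in D$. So for $z\in D(G_h^*)$,

$$\Big\langle z,\int_s^t(G_0+h\cdot L)Y\,dr\Big\rangle=\int_s^t\langle G_h^*z,Y\rangle\,dr. \tag{15}$$

For a variational solution $X$, all the other terms of the integrated equation (1) lie in $\mathfrak h$. So (15) applies to $X$, and gives (5) with $\lambda_k=\langle z,L_kX\rangle$.

**The mean jump number.** For $h\in\mathcal S$, the function $E[\mathcal E_t(h)\psi_t]$ solves $v'=(G_0+h\cdot L)v$. By (15) and (U) it equals $U^h(t,0)x$. Hence $\psi=\varphi$.

Project the linear equation onto the chaoses of order at most $n$:
$$d\psi^{\le n}=G_0\psi^{\le n}dt+L\psi^{\le n-1}\cdot dW .$$
Itô's formula, (2) and (11) give

$$\operatorname{Prob}(\mathcal N>n)=1-E\|\psi_T^{\le n}\|^2=\int_0^TE\|L\psi_t^{(n)}\|^2dt .$$

Summing over $n\ge0$ completes the proof. ∎

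## 7. Proof of Theorem B

The operator $G$ in (6) is self-adjoint and diagonal in the Hermite basis, and (S) holds. Extend $W$ to $[0,\infty)$ and put

$$e_k(t)=\sqrt{\gamma_k}\,e^{-\gamma_kt/2},\qquad Z_k=\int_0^\infty e_k\,dW^k .$$

Under $P$, the sequence $Z=(Z_k)$ has law $\nu$.

### Part 1

For $\alpha\in c_{00}$ let $\mathsf e(\alpha)=\exp(\alpha\cdot q-\frac12|\alpha|^2)$. These vectors span a dense subspace, which is a core for each $\partial_k$. We have $\partial_k\mathsf e(\alpha)=\alpha_k\mathsf e(\alpha)$ and $S_t\mathsf e(\alpha)=\mathsf e\big((e^{-\gamma_kt/2}\alpha_k)_k\big)$. So the chaos series sums to
$$\Gamma_t\mathsf e(\alpha)=\mathcal E_t\big((\alpha_ke_k)_k\big)\,S_t\mathsf e(\alpha).$$
The following identities are immediate on the span of the $\mathsf e(\alpha)$, and extend by continuity and closedness:

$$\|\Gamma_ty\|^2=E_P\big[|y(Z)|^2\mid\mathcal F_t\big]\quad(y\in\mathfrak h),\qquad L_k\Gamma_ty=e_k(t)\,\Gamma_t\partial_ky\quad(y\in D(\partial_k)). \tag{16}$$

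Thus $\Gamma_T$ is an isometry, so $\mathcal N<\infty$ a.s. Since $K_j^T$ vanishes on the spectral subspace $\{\hat N<j\}$, we get $\operatorname{Prob}(\mathcal N\ge n)\le\|1_{\{\hat N\ge n\}}x\|^2$. Summing over $1\le n\le N$ proves part 1.

### Part 2

The construction adapts Tsirelson's equation [Ts] and its discrete form [Y]. We replace the fractional part by the tent map $\Lambda(s)=2\operatorname{dist}(s,\mathbb Z)$. This map is $2$-Lipschitz and preserves the uniform law on $\mathbb R/\mathbb Z$. Below, $C$ denotes absolute constants.

**Step 1: the initial state.** Let $g_k(s)=2^{-k}\Lambda(2^{k+1}s)$. Then $|g_k|\le2^{-k}$ and $|g_k'|=4$ a.e. Put

$$f_n(q)=\prod_{k\le n}\exp\Big(g_k(q_{k+1})\,q_k-\tfrac12g_k(q_{k+1})^2\Big).$$

Integrating in $q_1,q_2,\dots$ in this order gives $\int f_n\,d\nu=1$ and $\int f_n^p\,d\nu\le e^{p(p-1)/6}$ for $p\ge1$. Since $\sum_k2^{-k}|q_k|<\infty$ a.e., the $f_n$ converge a.e., and hence in every $L^p$ with $p<\infty$, to a density $f>0$. Set $x=\sqrt f$ and $x_n=\sqrt{f_n}$.

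The same order of integration gives $\langle x,x_n\rangle\ge\exp(-\frac18\sum_{k>n}4^{-k})$. Hence $\|x-x_n\|^2\le4^{-n}$.

With $\chi_1=0$, we have

$$\partial_k\log f=g_k(q_{k+1})+\chi_k,\qquad\chi_k=g_{k-1}'(q_k)\big(q_{k-1}-g_{k-1}(q_k)\big).$$

The derivative $\partial_k\log f_n$ equals this expression for $k\le n$, equals $\chi_{n+1}$ for $k=n+1$, and vanishes for $k>n+1$. These functions are bounded in each $L^p$, uniformly in $k$ and $n$.

It follows that $f,x\in D(\partial_k)$ for every $k$, and that $\|\hat N^{1/2}x_n\|^2=\sum_k\|\partial_kx_n\|^2\le Cn$. Taking $n=\lceil\log_4N\rceil$, we obtain

$$\langle x,\min(\hat N,N)x\rangle\le2\|\hat N^{1/2}x_n\|^2+2N\|x-x_n\|^2=O(\log N).$$

**Step 2: the drift.** Let $Q=f(Z)P$. By (16), $Q$ restricts to $\mu$ on $\mathcal F_T$.

For real $y\in D(\partial_k)$, the $k$-th integrand in the martingale representation of $y(Z)$ is $e_k(t)E_P[\partial_ky(Z)\mid\mathcal F_t]$. This Clark–Ocone formula holds for the $\mathsf e(\alpha)$ and extends by closure. Applied to $f$, it gives

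$$u_k(t)=e_k(t)\,E_Q\big[g_k(Z_{k+1})+\chi_k(Z)\mid\mathcal F_t\big]. \tag{17}$$

By (16) and polarization,
$$2\langle\varphi_t,L_k\varphi_t\rangle=e_k(t)E_P[\partial_kf(Z)\mid\mathcal F_t]=u_k(t)M_t .$$
So in this example $m_k=\langle X,L_kX\rangle$ holds literally, for the closed operators $L_k$. In particular $W=B+2\int m\,ds$ is a function of $(X,B)$.

**Step 3: separation of time scales.** Let $\epsilon_k=8^{-k}$ and $\gamma_0=1$. For $k\ge1$ choose

$$\gamma_k=\epsilon_k^{-4}\gamma_{k-1},\qquad t_k=\epsilon_k^2/\gamma_{k-1},\qquad I_k=(t_{k+1},t_k].$$

Then $t_k\downarrow0$, and
$$v_k:=\int_{I_k}e_k^2\,dt=e^{-\epsilon_{k+1}^2}-e^{-1/\epsilon_k^2}\ge1-2\epsilon_k^2 .$$
Put

$$\hat Z_k=\int_{I_k}e_k\,dW^k,\qquad\xi_k=\int_{I_k}e_k\,dB^k,\qquad r_k=\hat Z_k-\xi_k-g_k(\hat Z_{k+1}).$$

We claim that

$$E_Q|r_k|\le C8^{-k}. \tag{18}$$

Since $\hat Z_{k+1}$ is $\mathcal F_{t_{k+1}}$-measurable, (17) gives

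$$r_k=\int_{I_k}e_k^2\,E_Q\big[g_k(Z_{k+1})-g_k(\hat Z_{k+1})+\chi_k(Z)\mid\mathcal F_t\big]dt-(1-v_k)\,g_k(\hat Z_{k+1}).$$

The last term is at most $2\epsilon_k^2$ in absolute value. By the Cauchy–Schwarz inequality,
$$E_Q|g_k(Z_{k+1})-g_k(\hat Z_{k+1})|\le4\|f\|_2(1-v_{k+1})^{1/2}\le C\epsilon_k .$$

It remains to treat $\chi_k$. Integrating $f\chi_k$ successively in $q_1,\dots,q_{k-1}$ gives zero. So every normalized Hermite polynomial $H_{\mathbf n}$ in the expansion of $f\chi_k$ has $n_j\ge1$ for some $j<k$.

The variables $E_P[H_{\mathbf n}(Z)\mid\mathcal F_t]$ are orthogonal, with squared norms $\prod_j(1-e^{-\gamma_jt})^{n_j}$. For the indices that occur, and for $t\le t_k$, this product is at most $\gamma_{k-1}t_k=\epsilon_k^2$. Hence

$$E_Q\big|E_Q[\chi_k(Z)\mid\mathcal F_t]\big|=E_P\big|E_P[(f\chi_k)(Z)\mid\mathcal F_t]\big|\le\epsilon_k\|f\chi_k\|_2\le C\epsilon_k .$$

This proves (18).

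**Step 4: $W$ is not a function of $B$.** Put $\theta_k=2^k\hat Z_k$. Then

$$\theta_k=2^k\xi_k+\Lambda(\theta_{k+1})+2^kr_k .$$

Fix $j<n$ with $t_j\le T$. Define $\tilde\theta_{n+1}=\theta_{n+1}$, and $\tilde\theta_k=2^k\xi_k+\Lambda(\tilde\theta_{k+1})$ for $k=n,\dots,j$. By (18),

$$E_Q|\theta_j-\tilde\theta_j|\le\sum_{k=j}^n2^{k-j}\,2^kE_Q|r_k|\le C4^{-j}. \tag{19}$$

Let $\mathcal B_n=\sigma(B_s^k:k<n,\ s\le T)$ and $\mathcal H_n=\mathcal F_{t_{n+1}}\vee\mathcal B_n$. Under $Q$, the variable $\xi_n$ is centred Gaussian with variance $v_n\ge\frac12$, and is independent of $\mathcal H_n$. The variables $\theta_{n+1},\xi_j,\dots,\xi_{n-1}$ are $\mathcal H_n$-measurable.

Let $d_n$ be the total variation distance between the law of $2^n\xi_n$ mod $1$ and the uniform law. Then $d_n\to0$. Given $\mathcal H_n$, the law of $\tilde\theta_n$ mod $1$ is within $d_n$ of uniform.

The variable $\tilde\theta_j$ mod $1$ is obtained from $\tilde\theta_n$ mod $1$ by tent maps and $\mathcal H_n$-measurable rotations. All of these preserve the uniform law, so
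$$\big|E_Q[e^{2\pi i\tilde\theta_j}\mid\mathcal H_n]\big|\le2d_n .$$
Together with (19), this gives

$$E_Q\big|E_Q[e^{2\pi i\theta_j}\mid\mathcal B_n]\big|\le2d_n+C4^{-j}.$$

Let $n\to\infty$. By martingale convergence,
$$E_Q\big|E_Q[e^{2\pi i\theta_j}\mid B_s,\ s\le T]\big|\le C4^{-j}.$$
For large $j$ the right side is less than $1$. So $\theta_j$, and hence $W|_{[0,T]}$, is not a function of $B|_{[0,T]}$.

By Step 2, $X$ is not a function of $B$ on $[0,T]$. The joint law of $(X,B)$ is unique by Theorem A(1), so no solution is strong.

Finally, take two copies of the solution that are conditionally independent given $B$, as in the Yamada–Watanabe construction. They are solutions with the same initial state and the same noise. They differ with positive probability, since otherwise $X$ would be a function of $B$. ∎
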